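\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\QQ}{\mathcal{S}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Local limit theorem for a class of one-dimensional kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Boltzmann equations on the real line whose gain operator is a binary smoothing transformation. Bassetti, Ladelli and Matthes proved that solutions with data attracted to a stable law converge weakly to a scale mixture of that law. We show that the convergence takes place in total variation, unless the solution is singular at all times. The same dichotomy holds for every normalized solution with a non-degenerate weak limit, with no moment or smoothness assumption on the data or on the collision rule. Below an explicit threshold, the rate of convergence in total variation is the same as in weak metrics. Criteria for the convergence of the densities in $L^p$, $1<p\le\infty$, are also given.
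\end{abstract}

\maketitle

\section{Introduction}

The classical central limit theorem has two definitive local forms. Suppose that normalized sums of independent, identically distributed variables converge weakly to a stable law. By a theorem of Prokhorov \cite{Pro}, they converge in total variation if and only if one of the sums has a non-singular law. By a theorem of Gnedenko, the densities converge uniformly if and only if one of them is bounded; see \cite[Chapter 4]{IL}. Since the work of McKean \cite{McK}, relaxation to equilibrium in Kac's model has been understood as a central limit theorem. This paper provides the corresponding local theorems for the whole class of kinetic equations introduced by Bassetti, Ladelli and Matthes \cite{BLM}.

Let $(L,R)$ be a random vector in $\RE^2$, and let $D_cm$ denote the image of a finite signed measure $m$ under $x\mapsto cx$. The equation for the probability measures $\mu_t$ reads
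\begin{equation}\label{eq}
\partial_t\mu_t+\mu_t=Q(\mu_t,\mu_t),\qquad Q(m,m'):=\E[D_Lm*D_Rm'].
\end{equation}
Put $\QQ(\gamma)=\E[|L|^\gamma+|R|^\gamma]-1$, with $0^0=0$. The assumptions of \cite{BLM} are
\begin{equation}\label{hyp}
L,R\ge0,\qquad \QQ(\alpha)=0,\qquad \QQ(\gamma)<0\qquad\text{for some $\alpha\in(0,2]$ and $\gamma>\alpha$.}
\end{equation}
Its main theorem says that if $\alpha\ne1$ and $\mu_0$ is in the domain of normal attraction of an $\alpha$-stable law, and is centered when $\alpha>1$, then $\mu_t$ converges weakly to a scale mixture of that law. Weak convergence was studied further in \cite{BP,PR}, and extended to rescaled solutions in \cite{BL12,BBM,BKM}.

Less is known about strong convergence. For $\alpha\neq1$, Theorem 3.8 of \cite{BLM} gives convergence of the densities $f_t$ in $L^p$, $1\le p\le2$, under two additional hypotheses:
\begin{itemize}
\item[(H1)] $L^r+R^r\ge1$ a.s.\ for some $r>0$;
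\item[(H2)] $\sqrt{f_0}\in H^1(\RE)$.
\end{itemize}
Bassetti and Ladelli \cite{BL23} derived exponential bounds in total variation from ideal metrics, for limits that are mixtures of stable laws and under further assumptions on the data. For the classical Kac equation, the sharp rate was obtained in \cite{DGR,DR} for densities whose Fourier transform decays polynomially. All of these results give sufficient conditions.

Our main result, Theorem \ref{main}, gives a necessary and sufficient one. It can be summarized as follows.

\medskip
{\it Assume that $\mu_t$, possibly after a normalization, converges weakly to a law that is not a point mass. Then it converges in total variation if and only if $\mu_t$ is not singular with respect to Lebesgue measure for some $t$.}
\medskip

Neither \eqref{hyp} nor any information on the tails of $\mu_0$ is needed. So the main theorem of \cite{BLM} holds in total variation, under its original hypotheses, for every solution that is not singular at all times. The result also covers the case $\alpha=1$ of wealth distribution models, in which the limit is not a mixture of non-degenerate stable laws.

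Two complements follow. Theorem \ref{rate} shows that passing from a weak metric to total variation costs nothing in the rate, as long as the rate is below an explicit threshold, equal to $1$ when $LR\ne0$ a.s. Theorem \ref{Lp} and Corollary \ref{corLp} treat $L^p$ for all $p\le\infty$. In particular, for $\alpha\neq1$ and limits not supported on a half-line, the main theorem of \cite{BLM} holds with uniform convergence of densities exactly when the initial and limit densities are bounded.

The proof of Theorem \ref{main} does not use the form of the limit. We cut the branching tree that represents the solution along a random line, which contains many vertices of every generation. Given the line, the subtrees attached to it contribute independent summands, and those of generation $k$ damp the Fourier transform at frequencies beyond $H^k$, for a constant $H$. Smoothing on successive scales was used for Quicksort by Bollob\'as, Fill and Riordan \cite{BFR}. Our bound on characteristic functions by an offspring generating function adapts an argument for fixed points found in \cite{Liu,DM}. For the rates, we split the linearized operator into a smoothing part and a small part, as is customary for the Boltzmann equation; see, e.g., \cite{Mou}.

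Section \ref{prel} contains examples and the probabilistic representation of solutions. The results are stated in Section \ref{results} and proved in Section \ref{proofs}.

\section{Examples and preliminary results}\label{prel}

We write $\|m\|=|m|(\RE)$ for the total variation norm, $\|\cdot\|_p$ for the norm of $L^p(\RE)$, and $\hat m$ for the Fourier transform. A law is \emph{non-degenerate} if it is not a point mass. For $0\le T\le t$, equation \eqref{eq} gives
\begin{equation}\label{duh}
\mu_t=e^{-(t-T)}\mu_T+\int_T^te^{-(t-\tau)}Q(\mu_\tau,\mu_\tau)\,d\tau\ \ge\ e^{-(t-T)}\mu_T .
\end{equation}
We call the solution \emph{singular} if every $\mu_t$ is singular with respect to Lebesgue measure, and \emph{non-singular} otherwise. By \eqref{duh}, a non-singular solution has a non-zero absolutely continuous part at all large times.

\subsection{Examples}

\subsubsection*{Singular and non-singular solutions}
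The solution is non-singular if $\mu_0$ has a non-zero absolutely continuous part. It is also non-singular if $\mu_0\ne\delta_0$ and the law of $(L,R)$ has a non-zero absolutely continuous part in the plane. Indeed, $xL+yR$ is then non-singular for all $(x,y)\ne(0,0)$, and hence so is $Q(\mu_0,\mu_0)$. On the other hand, if $\mu_0$ and the law of $(L,R)$ are both discrete, then every $\mu_t$ is discrete.

\subsubsection*{Independent coefficients}
Let $L^\alpha$ and $R^\alpha$ be independent and uniform on $(0,1)$. Then $\QQ(\gamma)=(\alpha-\gamma)/(\alpha+\gamma)$, so \eqref{hyp} holds, while (H1) fails for every $r$. Every datum other than $\delta_0$ generates a non-singular solution.

\subsubsection*{Wealth distribution}
Let $\alpha=1$ and $P\{L+R=1\}<1$. Here the limit law is produced by the randomness of the collisions alone, and the strong convergence theorem of \cite{BLM} does not apply. Our results do, including for the two-point trade rules considered there.

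\subsection{Probabilistic representation of the solution}

Start with one particle of weight $1$. At rate one, each particle of weight $\beta$ is replaced by two particles of weights $L\beta$ and $R\beta$, with a fresh copy of $(L,R)$. Let $\beta(\tau)=(\beta_j(\tau))_{j\le N_\tau}$ be the weights at time $\tau$; the variable $N_\tau$ is geometric with mean $e^\tau$. Equation \eqref{eq} has a unique solution, and
\begin{equation}\label{rep}
\mu_{t+\tau}\ \text{ is the law of }\ \sum_{j\le N_\tau}\beta_j(\tau)Y_j,
\end{equation}
where the $Y_j$ are independent with law $\mu_t$ and independent of $\beta(\tau)$. Moreover, $\E\sum_j|\beta_j(\tau)|^\gamma=e^{\tau\QQ(\gamma)}$ whenever $\QQ(\gamma)<\infty$. These are Propositions 2.1 and 4.1 of \cite{BLM}, whose proofs do not use the signs of $L$ and $R$. We denote by $V_t$ a random variable with law $\mu_t$.

Let $p_i$ be the probability that exactly $i$ of the numbers $L,R$ are non-zero. The number $Z_t$ of non-zero weights is a birth and death process with individual rates $p_2$ and $p_0$. \emph{Throughout the paper we assume that}
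\[
\Lambda:=p_2-p_0>0,\qquad\text{and we put}\qquad q:=p_0/p_2 .
\]
Then $q_t:=P\{Z_t=0\}$ increases to $q<1$, and $\mu_t(\{0\})\ge q_t$. If $LR\ne0$ a.s., then $\Lambda=1$ and $q=0$.

The assumption excludes only trivial cases. If $p_2=0$, the equation is linear. If $p_2>0$ and $\Lambda\le0$, then $P\{V_t=0\}\to1$, and no normalization has a non-degenerate limit. Since $\Lambda=\QQ(0)$ and $\QQ$ is convex, \eqref{hyp} implies $\Lambda>0$.

Finally, we recall Lemma 3.1 and Theorems 3.2--3.4 of \cite{BLM}. Under \eqref{hyp} there is a variable $W\ge0$ with $\E W=1$ and $\E W^{\gamma/\alpha}<\infty$ that has the same law as $L^\alpha W_1+R^\alpha W_2$, where $W_1,W_2$ are copies of $W$, independent of each other and of $(L,R)$. The solution converges weakly to a non-degenerate law $\nu$ in each of the following cases.
\begin{itemize}
\item[(A)] $\alpha\ne1$, and $\mu_0$ is in the domain of normal attraction of a non-degenerate $\alpha$-stable law and is centered if $\alpha>1$. Then $\nu$ is the law of $W^{1/\alpha}X_\alpha$, where $X_\alpha$ is strictly $\alpha$-stable and independent of $W$.
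\item[(B)] $\alpha=1$, $P\{L+R=1\}<1$, and $\mu_0$ has a finite mean $m_0\neq0$. Then $\nu$ is the law of $m_0W$.
\end{itemize}

\section{Convergence results}\label{results}

\subsection{Convergence in total variation}

\begin{theorem}\label{main}
Let $a_t>0$ and $b_t\in\RE$, with $b_t=0$ if $p_0>0$. Assume that the law $\rho_t$ of $(V_t-b_t)/a_t$ converges weakly, as $t\to\infty$, to a non-degenerate law $\nu$. Then $\nu=q\delta_0+f(x)\,dx$ for some $f\in L^1(\RE)$, and the following alternative holds.
\begin{enumerate}[(i)]
\item If the solution is non-singular, then $\|\rho_t-\nu\|\to0$.
\item If the solution is singular, then $\|\rho_t-\nu\|\ge2(1-q)$ for all $t$.
\end{enumerate}
\end{theorem}

The restriction on $b_t$ only keeps the atom caused by extinction in a fixed position. Absolute continuity of fixed points of smoothing transformations is known under various assumptions \cite{Liu,Lec,DM}; we include a proof because (ii) needs it in the present generality. The choice $a_t=1$, $b_t=0$ strengthens the main theorem of \cite{BLM}.

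\begin{corollary}\label{cormain}
Assume \eqref{hyp} and either {\rm(A)} or {\rm(B)}. Then $\|\mu_t-\nu\|\to0$ if and only if the solution is non-singular.
\end{corollary}

Theorem \ref{main} applies equally to the non-degenerate limits of \cite{BL12,BBM,BKM} for binary collisions. It does not cover the randomly centered variables of \cite[Theorem 3.5]{BLM}.

\subsection{Rates of convergence}

Let $\chi_h$ be the centered Gaussian density with variance $h^2$. For fixed $h$, the quantity $\|(\mu-\nu)*\chi_h\|$ is a weak distance between $\mu$ and $\nu$. It is at most $\|\mu-\nu\|$. It is also at most a constant times the bounded Lipschitz distance, and hence times any Wasserstein distance.

\begin{theorem}\label{rate}
In case {\rm(i)} of Theorem \ref{main}, let $b_t=0$ and $a_t=e^{ct}$ with $c\in\RE$. For every $\lambda\in(0,\Lambda)$ there are $h>0$ and $C<\infty$ such that
\begin{equation}\label{transfer}
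\|\rho_t-\nu\|\le Ce^{-\lambda t}+2\int_0^te^{-\lambda(t-\tau)}\,\|(\rho_\tau-\nu)*\chi_h\|\,d\tau\qquad(t\ge0).
\end{equation}
In particular, if the bounded Lipschitz distance between $\rho_t$ and $\nu$ is $O(e^{-\theta t})$ with $0<\theta<\Lambda$, or is $O(t^{-\theta})$ with $\theta>0$, then so is $\|\rho_t-\nu\|$.
\end{theorem}

Thus the Wasserstein rates of \cite{BLM,BP} below $\Lambda$ are also rates in total variation. The constants $h$ and $C$ are not explicit. To obtain a concrete exponent we use the smoothed variation
\[
\ell_\gamma(m):=\sup_{h>0}h^\gamma\|m*\chi_h\|,
\]
an ideal metric of the kind introduced in \cite{RY} and applied to \eqref{eq} in \cite{BL23}.

\begin{corollary}\label{corrate}
Let $\nu$ be a non-degenerate steady state. Assume that the solution is non-singular and that $\QQ(\gamma)<0$ and $\ell_\gamma(\mu_0-\nu)<\infty$ for some $\gamma>0$. If $|\QQ(\gamma)|<\Lambda$, which is automatic when $LR\ne0$ a.s., then
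\[
\|\mu_t-\nu\|\le Ce^{-|\QQ(\gamma)|t}.
\]
Otherwise $\|\mu_t-\nu\|=O(e^{-\lambda t})$ for every $\lambda<\Lambda$.

The condition $\ell_\gamma(\mu_0-\nu)<\infty$ holds if $m=\mu_0-\nu$ satisfies $\int|x|^\gamma|m|(dx)<\infty$ and $\int x^jm(dx)=0$ for all integers $0\le j<\gamma$.
\end{corollary}

For instance, a finite moment of order $\gamma$ for $\mu_0$ is enough in case (B) when $\gamma\le2$, and in case (A) when $\alpha=2$ and $\gamma\le3$. Since $\ell_{\gamma_0}(m)\le\max(\|m\|,\ell_\gamma(m))$ for $\gamma_0<\gamma$, only the decreasing branch of $\QQ$ is relevant. The next result shows that both exponents in the corollary are sharp. For the Kac equation, the barrier at rate $1$ was noted in \cite{DR}.

\begin{proposition}\label{sharp}
\begin{enumerate}[(i)]
\item In the setting of Theorem \ref{rate}, $\|\rho_t-\nu\|\ge(\mu_0(\{0\})-q)e^{-\Lambda t}$.
\item Assume \eqref{hyp} with $\gamma\le2$, and $\QQ(\gamma')<\QQ(\gamma)$ for some $\gamma'>\gamma$. Let $\hat\nu(\xi)=\E e^{-W|\xi|^\alpha}$ and $\hat\mu_0(\xi)=\hat\nu(\xi)e^{-|\xi|^\gamma}$. Then $\mu_0$ has a density, $\ell_\gamma(\mu_0-\nu)<\infty$, and $\|\mu_t-\nu\|\ge c_0e^{-|\QQ(\gamma)|t}$ for some $c_0>0$.
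\end{enumerate}
\end{proposition}

\subsection{Strong convergence of densities}

In this subsection $\mu_t$ itself converges weakly to a non-degenerate law $\nu$. We write $f_t$ for the density of $\mu_t$ when it exists, and $A=\max(|L|,|R|)$.

\begin{theorem}\label{Lp}
Let $1<p\le\infty$ and $s=1-1/p$. Assume that
\begin{equation}\label{neg}
\E[A^{-s}]<\infty,\qquad \kappa:=\E[A^{-s};\,LR=0]<1 .
\end{equation}
Then the densities $f_t$ exist and converge to $f$ in $L^p$ if and only if $\mu_0$ has a density in $L^p$. In that case, for every $\lambda\in(0,1-\kappa)$ there is $C$ such that
\begin{equation}\label{Lprate}
\|f_t-f\|_p\le Ce^{-\lambda t}+C\int_0^te^{-\lambda(t-\tau)}\|f_\tau-f\|_1\,d\tau .
\end{equation}
\end{theorem}

Hypothesis (H1) implies \eqref{neg} for every $s$, because it gives $A\ge2^{-1/r}$, and $A\ge1$ on $\{LR=0\}$. Hypothesis (H2) implies that $f_0$ is bounded. So the assumptions of \cite[Theorem 3.8]{BLM} in fact yield uniform convergence. Moreover, \eqref{neg} can be read off from the limit.

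\begin{corollary}\label{corLp}
\begin{enumerate}[(i)]
\item Let $1<p\le\infty$. The densities converge in $L^r$ for all $r\in[1,p)$ if and only if $\mu_0$ and $\nu$ have densities that belong to $L^r$ for all $r\in[1,p)$.
\item Assume \eqref{hyp} and {\rm(A)}, and that the law of $X_\alpha$ is not supported on a half-line. Then the densities converge in $L^\infty$ if and only if $\mu_0$ and $\nu$ have bounded densities.
\end{enumerate}
\end{corollary}

\begin{remark}
Statement (ii) does not extend to all limits, and $\kappa<1$ cannot be replaced by $\kappa\le1$ when $p=\infty$. Take $L=1/2$, let $R$ be $0$ or $1$ with equal probability, and let $\mu_0$ be uniform on $[1/2,3/2]$. This is case (B) with $\nu$ the standard exponential law, and $\kappa=1$ for $s=1$. The first weight $\beta_1(t)$ equals $2^{-\Pi}$ with $\Pi$ Poisson of mean $t$, and $V_t\ge\beta_1(t)/2$. Hence $\mu_t([0,x])=O(x^2)$ as $x\to0$, and $\|f_t-f\|_\infty\ge1$ for every $t$. For $1<p<\infty$ we do not decide whether $f_0,f\in L^p$ alone implies convergence in $L^p$.
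\end{remark}

\section{Proofs}\label{proofs}

In Sections \ref{sec1}--\ref{sec3} the hypotheses of Theorem \ref{main} are in force. Since $\nu$ is non-degenerate, $|\hat\nu|<1$ in a punctured neighbourhood of the origin. Multiplying $a_t$ by a constant, we may assume that
\begin{equation}\label{nondeg}
|\hat\nu(\xi)|<1\qquad\text{for }0<|\xi|\le1 .
\end{equation}
We abbreviate $\beta=\beta(1)$ and $M(\tau)=\sum_j\beta_j(\tau)$.

\subsection{Properties of the norming constants}\label{sec1}

\begin{lemma}\label{norming}
There are $t_0$ and $K\ge1$ such that $a_t\le Ka_{t+\tau}$ and $a_{t+1}\le Ka_t$ for all $t\ge t_0$ and $\tau\in[0,1]$.
\end{lemma}

\begin{proof}
Suppose that $a_{t_n+\tau_n}/a_{t_n}\to0$, with $t_n\to\infty$ and $\tau_n\in[0,1]$. Let $I_n$ be the interval with center $b_{t_n+\tau_n}$ and length $(a_{t_n}a_{t_n+\tau_n})^{1/2}$. Tightness gives $\mu_{t_n+\tau_n}(I_n^c)\to0$, and so $\mu_{t_n}(I_n^c)\to0$ by \eqref{duh}. As the length of $I_n$ is $o(a_{t_n})$, the law $\nu$ would be degenerate. This proves the first bound.

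Next we show that $b_t=O(a_t)$ if $P\{L+R\ne1\}>0$. Otherwise $|b_{t_n}|/a_{t_n}\to\infty$ along some $t_n\to\infty$, and $V_{t_n}/b_{t_n}\to1$ in probability. By \eqref{rep}, $V_{t_n+\tau}/b_{t_n}$ converges in law to $M(\tau)$ for every $\tau>0$. This variable is non-degenerate and equals $1$ with probability at least $e^{-\tau}$. By the convergence of types theorem, $\nu$ is an affine image of its law, so $\nu$ has an atom of mass at least $e^{-\tau}$. Letting $\tau\to0$ gives a contradiction.

If instead $L+R=1$ a.s., then $M(1)=1$. In both cases $b_t(M(1)-1)/a_t$ is bounded in probability as $t\to\infty$. By \eqref{rep}, so is $(V_{t+1}-b_t)/a_t$. If $a_{t+1}/a_t$ tended to infinity along a sequence, $\nu$ would again be degenerate.
\end{proof}

We call a sequence of probability measures $\sigma_0,\dots,\sigma_n$ a \emph{chain} if, for $1\le k\le n$,
\begin{equation}\label{chain}
\sigma_{k-1}\ \text{ is the law of }\ c_k\sum_j\beta_jY_j+B_k .
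\end{equation}
Here $c_k\ge1/K$ is a constant, $B_k$ is a real random variable that may depend on $\beta$, and the $Y_j$ are independent with law $\sigma_k$ and independent of $(\beta,B_k)$.

Two chains will be used. The first is $\sigma_k=\rho_{t-k}$, for $t-n\ge t_0$. Indeed, by \eqref{rep}, $\rho_{t+1}$ is the law of
\[
\frac{a_t}{a_{t+1}}\sum_j\beta_jY_j+B(t),\qquad B(t)=\frac{b_tM(1)-b_{t+1}}{a_{t+1}},
\]
with $Y_j$ of law $\rho_t$. The second is the constant sequence $\sigma_k=\nu$. To see that it is a chain, note that $a_t/a_{t+1}\in[1/K,K]$, and that $B(t)$ is bounded in probability, being the difference of two such variables. Then pass to the limit along a sequence on which $a_t/a_{t+1}$ converges and $(\beta,B(t))$ converges in law.

\subsection{A marked tree}\label{sec2}

Given a chain, build a tree as follows. Each vertex $v$ of generation $k-1$ carries an independent copy $(\beta(v),B(v))$ of $(\beta,B_k)$, and has one child $vj$ for each component of $\beta(v)$. Define $w_\emptyset=1$ and $w_{vj}=c_k\beta_j(v)w_v$.

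Fix $\delta\in(0,1)$, and toss for every vertex an independent coin that shows heads with probability $\delta$. The root is \emph{active}. A child $vj$ of an active vertex with $|\beta_j(v)|\ge\delta$ is \emph{frozen} if its coin shows heads, and active otherwise. All other vertices are neither active nor frozen. Let $\CA_k$ and $\CF_k$ be the sets of active and frozen vertices of generation $k$. Their law does not depend on the chain, and with $H:=K/\delta$,
\begin{equation}\label{wlow}
|w_v|\ge H^{-k}\qquad(v\in\CA_k\cup\CF_k).
\end{equation}

We shall iterate \eqref{chain} selectively. Starting from the root, expand some vertices of generation less than $n$, deciding for each vertex from its coin and the data of its ancestors. Let $\mathcal L$ be the set of unexpanded children of expanded vertices. Let $\CG$ be generated by the data of the expanded vertices and the coins of their children. By induction on the generation,
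\begin{equation}\label{line}
\sigma_0\ \text{ is the law of }\ \Sigma=B+\sum_{v\in\mathcal L}w_vY_v,
\end{equation}
where $B$ is $\CG$-measurable and, given $\CG$, the $Y_v$ are independent with laws $\sigma_{|v|}$. Here $|v|$ is the generation of $v$. In particular,
\begin{equation}\label{prod}
\big|\E[e^{i\xi\Sigma}\mid\CG]\big|=\prod_{v\in\mathcal L}|\hat\sigma_{|v|}(w_v\xi)| .
\end{equation}

\begin{lemma}\label{GW}
For every $\eps\in(0,1-q)$ there are $\delta\in(0,1)$, $x_0<1$ and $k_0\geq1$ such that $\E x^{\#\CA_1}\le x$ for all $x\in[x_0,1]$, and
\[
P\{\#\CA_k\ge k^2\text{ and }\#\CF_k\ge k^2\text{ for all }k\ge k_0\}\ge1-q-\eps .
\]
\end{lemma}

\begin{proof}
Put $x_0=q+\eps/2$. The supercritical Galton--Watson process $(Z_k)$ has extinction probability $q$, so $\E x_0^{Z_1}<x_0$. As $\delta\to0$, $\#\CA_1$ converges in law to $Z_1$. Hence $\E x_0^{\#\CA_1}<x_0$ for small $\delta$, and convexity gives the first claim.

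It follows that the Galton--Watson process $(\#\CA_k)$ is supercritical and survives with probability at least $1-x_0$. Its offspring variance is finite, so it grows exponentially on survival \cite[Chapter I]{AN}.

An active vertex has a frozen child with probability at least $\delta/e$, since with probability $1/e$ no splitting occurs in unit time. Thus, given the first $k-1$ generations, $\#\CF_k$ dominates a binomial variable with parameters $\#\CA_{k-1}$ and $\delta/e$. By Chebyshev's inequality,
\[
P\{\#\CA_{k-1}\ge k^3,\ \#\CF_k<k^2\}=O(k^{-3}).
\]
By the Borel--Cantelli lemma, almost surely on survival both $\#\CA_k$ and $\#\CF_k$ are eventually at least $k^2$. Take $k_0$ large.
\end{proof}

The next lemma shows that the frozen vertices produce rapid Fourier decay as soon as each of them produces some fixed damping.

\begin{lemma}\label{smooth}
Let $\eps,\delta,k_0$ be as in Lemma \ref{GW}. Let $\sigma_0,\dots,\sigma_n$ be a chain with $n\ge k_0$ and $|\hat\sigma_k(\xi)|\le r<1$ for all $k$ and all $|\xi|\ge1$.
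\begin{enumerate}[(i)]
\item There is a measure $0\le\pi\le\sigma_0$ of mass at least $1-q-\eps$ such that
\begin{equation}\label{decay}
|\hat\pi(\xi)|\le r^{k^2}\qquad(|\xi|\ge H^k,\ k_0\le k\le n).
\end{equation}
\item Suppose also that $\sigma_n\ge\theta g(x)\,dx$, where $\theta\in(0,1)$ and $g\in L^2$ is a probability density. Then there is a measure $0\le\pi\le\sigma_0$ of mass at least $1-q-\eps-(1-\theta)^{n^2}$ that satisfies \eqref{decay} and
\begin{equation}\label{tail}
\int_{|\xi|\ge H^n}|\hat\pi(\xi)|^2d\xi\le r^{2n^2}H^n\|\hat g\|_2^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Expand exactly the active vertices of generation less than $n$. Then $\mathcal L$ contains the disjoint sets $\CF_1,\dots,\CF_n$ and $\CA_n$. Let $E\in\CG$ be the event that $\#\CA_k\ge k^2$ and $\#\CF_k\ge k^2$ for $k_0\le k\le n$, and put $\pi=P(E\cap\{\Sigma\in\cdot\})$. If $|\xi|\ge H^k$, then by \eqref{wlow} each $v\in\CF_k$ contributes a factor at most $r$ to \eqref{prod}. This proves (i).

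For (ii), write $\sigma_n=\theta g\,dx+(1-\theta)\sigma'$ with $\sigma'$ a probability measure. Generate each $Y_v$, $v\in\CA_n$, by first selecting one of the two components, with probabilities $\theta$ and $1-\theta$, and add these selections to $\CG$. Let $E'$ be the part of $E$ on which some vertex selects $g$, and let $v^*$ be the first such vertex. Then $P(E\setminus E')\le(1-\theta)^{n^2}$.

Define $\pi$ with $E'$ in place of $E$. The factors of the frozen vertices are unchanged, so \eqref{decay} still holds. For $|\xi|\ge H^n$, keep the factors of $\CF_n$ and of $v^*$. By the Cauchy--Schwarz inequality,
\[
|\hat\pi(\xi)|^2\le r^{2n^2}\,\E\big[|\hat g(w_{v^*}\xi)|^2;E'\big].
\]
Integrating in $\xi$ and using $|w_{v^*}|\ge H^{-n}$ gives \eqref{tail}.
\end{proof}

\subsection{Proof of convergence in total variation (Theorem \ref{main})}\label{sec3}

We first verify the damping hypothesis of Lemma \ref{smooth} for our two chains.

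\begin{lemma}\label{cramer}
\begin{enumerate}[(i)]
\item $\sup_{|\xi|\ge1}|\hat\nu(\xi)|<1$.
\item If the solution is non-singular, there are $t_1\ge t_0$ and $r<1$ such that $|\hat\rho_t(\xi)|\le r$ for all $t\ge t_1$ and $|\xi|\ge1$. Moreover, there are $\theta\in(0,1)$ and uniformly bounded probability densities $g_t$ such that $\rho_t\ge\theta g_t\,dx$ for $t\in[t_1,t_1+1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix any $\eps\in(0,1-q)$, and take $\delta$ and $x_0$ from Lemma \ref{GW}. By \eqref{nondeg} and locally uniform convergence of characteristic functions, there is $r_0<1$ such that
\begin{equation}\label{annulus}
|\hat\nu(\xi)|\le r_0,\qquad|\hat\rho_t(\xi)|\le r_0\qquad(1/H\le|\xi|\le1,\ t\text{ large}).
\end{equation}

(i) Consider the infinite tree of the constant chain $\nu$. For $c>0$, let $E_c$ be the event that $\#\CA_k\to\infty$ and $|w_v|\ge c$ for all active $v$. We claim that $P(E_c)=0$.

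We use the Kolmogorov--Rogozin inequality \cite[Chapter III]{Pet}: if each of $m$ independent variables gives probability at most $1-\eta$ to every interval of length $l$, then their sum gives probability at most $C(m\eta)^{-1/2}$ to every such interval. As $\nu$ is non-degenerate, there are $l,\eta>0$ for which the hypothesis holds for all variables $wY$ with $|w|\ge c$ and $Y$ of law $\nu$. Expand the active vertices of generation less than $n$. In \eqref{line} we obtain, for every $x>0$,
\[
P\{|\Sigma|\le x\mid\CG\}\le C(x,c)(\#\CA_n)^{-1/2}\qquad\text{on }\Big\{\min_{v\in\CA_n}|w_v|\ge c\Big\}.
\]
Taking expectations and letting $n\to\infty$ gives $\nu([-x,x])\le1-P(E_c)$. The claim follows as $x\to\infty$.

Now fix $|\xi|>1$. By the claim, with probability at least $1-q-\eps$ some active vertex has $|w_v\xi|\le1$. Expand the active vertices of generation less than $n$, but stop each line of descent at its first vertex with $|w_v\xi|\le1$. An active vertex stopped in this way has $|w_v\xi|>1/H$, so by \eqref{annulus} it contributes a factor at most $r_0$ to \eqref{prod}. Letting $n\to\infty$ gives
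\[
|\hat\nu(\xi)|\le1-(1-r_0)(1-q-\eps).
\]

(ii) Choose $t_1\ge t_0$ such that \eqref{annulus} holds for $t\ge t_1$ and $\mu_{t_1}$ is not singular. By \eqref{duh}, there are a bounded probability density $g$ and $\theta\in(0,1)$ such that $\mu_t\ge\theta g\,dx$ for $t\in[t_1,t_1+1]$. For these $t$ we have $a_t\le Ka_{t_1+1}$, so the densities $g_t(x)=a_tg(a_tx+b_t)$ are as required. Moreover,
\[
|\hat\rho_t(\xi)|\le1-\theta+\theta|\hat g(\xi/a_t)|,
\]
and $|\hat g|$ is bounded away from $1$ outside any neighbourhood of the origin. Hence there is $r\in[\max(r_0,x_0),1)$ such that
\begin{equation}\label{ind}
|\hat\rho_t(\xi)|\le r\qquad(|\xi|\ge1/H)
\end{equation}
for all $t\in[t_1,t_1+1]$.

Suppose that \eqref{ind} holds at a time $t\ge t_1$. At time $t+1$ it holds for $1/H\le|\xi|\le1$ by \eqref{annulus}. For $|\xi|\ge1$, one step of the chain and \eqref{wlow} give
\[
|\hat\rho_{t+1}(\xi)|\le\E\prod_{v\in\CA_1}|\hat\rho_t(w_v\xi)|\le\E r^{\#\CA_1}\le r .
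\]
By induction, \eqref{ind} holds for all $t\ge t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\eps\in(0,1-q)$. Apply Lemma \ref{smooth}(i) to the constant chain $\nu$, and take a weak limit point of the resulting measures as $n\to\infty$. This is a measure $\pi\le\nu$ of mass at least $1-q-\eps$ that satisfies \eqref{decay} for all $k\ge k_0$. Its Fourier transform is integrable, so it has a density. As $\eps$ is arbitrary, the absolutely continuous part of $\nu$ has mass at least $1-q$.

If $q>0$, then $b_t=0$, so $\rho_t(\{0\})\ge q_t$ and $\nu(\{0\})\ge q$ by the portmanteau theorem. Thus $\nu=q\delta_0+f\,dx$ in all cases, and (ii) follows.

Assume now that the solution is non-singular. For large $t$, apply Lemma \ref{smooth}(ii) to the chain $\sigma_k=\rho_{t-k}$ with $n=\lfloor t-t_1\rfloor$. Its hypotheses hold by Lemma \ref{cramer}(ii), with $r$, $\theta$ and a bound on $\|\hat g\|_2$ independent of $t$. We obtain measures $\pi_t\le\rho_t$ of mass at least $1-q-\eps-o(1)$ such that, for $k_0\le k\le n$,
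\begin{equation}\label{equi}
\int_{|\xi|\ge H^k}|\hat\pi_t(\xi)|^2d\xi\le\sum_{j\ge k}2H^{j+1}r^{2j^2}+CH^nr^{2n^2}.
\end{equation}
In particular $\pi_t$ has a density in $L^2$.

Every sequence of times tending to infinity has a subsequence along which $\pi_t$ converges weakly to some $\pi\le\nu$, of mass at least $1-q-\eps$. Along it, $\hat\pi_t\to\hat\pi$ in $L^2$ on bounded intervals, and by \eqref{equi} in $L^2(\RE)$. By Plancherel's theorem the densities converge in $L^2$, and by tightness in $L^1$.

Since $\pi_t$ and $\pi$ have densities, $\rho_t\ge q_t\delta_0+\pi_t$ and $\nu\ge q\delta_0+\pi$. In both inequalities the difference has mass at most $\eps+o(1)$. Therefore, along the subsequence,
\[
\|\rho_t-\nu\|\le2\eps+o(1)+|q_t-q|+\|\pi_t-\pi\|=2\eps+o(1).
\]
As the sequence and $\eps$ were arbitrary, (i) follows.
\end{proof}

\subsection{Estimates on the rate (Theorem \ref{rate}, Corollary \ref{corrate} and Proposition \ref{sharp})}

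We use Gronwall's lemma in the following form. If $y,z\ge0$ are measurable and locally bounded, $0<\lambda\le1$, and
\[
y(t)\le e^{-(t-T)}y(T)+\int_T^te^{-(t-\tau)}\big[(1-\lambda)y(\tau)+z(\tau)\big]d\tau\qquad(t\ge T),
\]
then
\begin{equation}\label{gron}
y(t)\le e^{-\lambda(t-T)}y(T)+\int_T^te^{-\lambda(t-\tau)}z(\tau)\,d\tau\qquad(t\ge T).
\end{equation}

\begin{lemma}\label{linear}
Let $\nu=q\delta_0+f\,dx$ be a probability measure. For every $\eps>0$ there is $h>0$ such that every finite signed measure $m$ with $m(\RE)=0$ satisfies
\[
\|Q(m,\nu)+Q(\nu,m)\|\le(1-\Lambda+\eps)\|m\|+2\|m*\chi_h\| .
\]
\end{lemma}

\begin{proof}
We bound the expectation of $\|D_Lm*D_R\nu\|+\|D_L\nu*D_Rm\|$. Since $D_0m=0$, this sum vanishes if $L=R=0$, and equals $\|m\|$ if exactly one coefficient is zero.

Choose $\eta>0$ with $\|f-f*\chi_\eta\|_1\le\eps/4$. On $\{LR\ne0\}$, the decomposition $\nu=q\delta_0+(f-f*\chi_\eta)+f*\chi_\eta$ gives
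\[
\|D_Lm*D_R\nu\|\le(q+\eps/4)\|m\|+\|m*\chi_{\eta|R/L|}\|,
\]
and the same holds with $L$ and $R$ exchanged. The function $h\mapsto\|m*\chi_h\|$ is non-increasing and bounded by $\|m\|$. Choose $h$ such that
\[
P\{LR\ne0,\ \eta\min(|R/L|,|L/R|)<h\}\le\eps/4 .
\]
The expectation is then at most $(p_1+2p_2q+\eps)\|m\|+2\|m*\chi_h\|$. Finally, $p_1+2p_2q=p_1+2p_0=1-\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Divide \eqref{rep} by $e^{ct}$ and let $t\to\infty$. This shows that $\nu_\tau:=D_{e^{c\tau}}\nu$ is the solution of \eqref{eq} with datum $\nu$. The difference $m_t=\mu_t-\nu_t$ satisfies
\[
\partial_tm_t+m_t=Q(m_t,\nu_t)+Q(\nu_t,m_t)+Q(m_t,m_t).
\]
Put $y(t)=\|m_t\|=\|\rho_t-\nu\|$ and $\eps=(\Lambda-\lambda)/2$, and take $h$ from Lemma \ref{linear}. By Theorem \ref{main} there is $T$ such that $y(t)\le\eps$ for $t\ge T$. The operator $Q$ commutes with dilations, and $\|Q(m_t,m_t)\|\le y(t)^2$. So for $t\ge T$ the right-hand side has norm at most
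\[
(1-\lambda)y(t)+2\|(\rho_t-\nu)*\chi_h\| .
\]
Duhamel's formula and \eqref{gron} give \eqref{transfer} for $t\ge T$. A larger $C$ covers $t\le T$. For the last assertion, take $\lambda\in(\theta,\Lambda)$ in the exponential case and any $\lambda$ in the polynomial case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corrate}]
If $m(\RE)=0$, then $\ell_\gamma(D_cm)=|c|^\gamma\ell_\gamma(m)$, and convolution with a probability measure does not increase $\ell_\gamma(m)$. Represent both $\mu_t$ and $\nu$ by \eqref{rep} with the same weights, and exchange the summands one at a time. This yields
\[
\ell_\gamma(\mu_t-\nu)\le\ell_\gamma(\mu_0-\nu)\,\E\sum_j|\beta_j(t)|^\gamma=e^{t\QQ(\gamma)}\ell_\gamma(\mu_0-\nu).
\]
In particular $\hat\mu_t\to\hat\nu$ pointwise, so Theorem \ref{rate} applies with $c=0$. Inserting the bound into \eqref{transfer} gives the rates. If $LR\ne0$ a.s., then $\Lambda=1$ and $\QQ(\gamma)>-1$.

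For the last statement let $k=\lceil\gamma\rceil-1$. By Taylor's formula,
\[
\Big\|\chi_h(\cdot-x)-\sum_{j=0}^k\frac{(-x)^j}{j!}\chi_h^{(j)}\Big\|_1\le C\min\big(|x/h|^k,|x/h|^{k+1}\big)\le C|x/h|^\gamma .
\]
Integration against $m(dx)$ cancels the sum, and so $\ell_\gamma(m)\le C\int|x|^\gamma|m|(dx)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
(i) The function $x(t)=\mu_t(\{0\})=\rho_t(\{0\})$ satisfies
\[
x'\ge p_0+p_1x+p_2x^2-x=p_2(x-q)^2-\Lambda(x-q).
\]
Hence $x(t)-q\ge(x(0)-q)e^{-\Lambda t}$, while $\nu(\{0\})=q$.

(ii) The law $\nu$ is a steady state by the fixed point property of $W$. We have $\mu_0=\nu*\sigma$ with $\sigma$ symmetric $\gamma$-stable, so $\mu_0$ has a density. The stable semigroup is a contraction on $L^1$ with generator $-(-\Delta)^{\gamma/2}$. Hence
\[
\|(\mu_0-\nu)*\chi_h\|\le\|\sigma*\chi_h-\chi_h\|_1\le\|(-\Delta)^{\gamma/2}\chi_h\|_1=Ch^{-\gamma}.
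\]

Put $\phi_t=\hat\mu_t$ and $u_t=\hat\nu-\phi_t$. By \eqref{rep}, $0\le\phi_t\le\hat\nu\le1$ and $u_t(\xi)\le e^{t\QQ(\gamma)}|\xi|^\gamma\le|\xi|^\gamma$. Also $1-\hat\nu(\xi)\le|\xi|^\alpha$. With $\eta=\min(\alpha,\gamma'-\gamma)$ it follows that $\phi_t(\xi)\ge1-2|\xi|^\eta$ for all $\xi$. By convexity, $\QQ(\gamma+\eta)<\QQ(\gamma)$.

Equation \eqref{eq} gives $\partial_tu_t+u_t\ge T_tu_t$, where $T_t$ is the positive operator
\[
T_tu(\xi)=\E\big[u(L\xi)\phi_t(R\xi)+\phi_t(L\xi)u(R\xi)\big].
\]
We use a subsolution of the kind familiar from the Fisher--KPP equation, namely $w(\xi)=|\xi|^\gamma-J|\xi|^{\gamma+\eta}$. With $C_1=2\E[L^\gamma R^\eta+R^\gamma L^\eta]<\infty$,
\[
T_tw\ge(1+\QQ(\gamma))|\xi|^\gamma-\big[C_1+J(1+\QQ(\gamma+\eta))\big]|\xi|^{\gamma+\eta}\ge(1+\QQ(\gamma))w,
\]
provided $J(\QQ(\gamma)-\QQ(\gamma+\eta))\ge C_1$. By positivity, the bounded function $w^+=\max(w,0)$ also satisfies $T_tw^+\ge(1+\QQ(\gamma))w^+$.

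Since $u_0(\xi)\sim|\xi|^\gamma$ at the origin, we have $u_0\ge w^+/2$ for large $J$. Then $\tilde u_t=u_t-e^{t\QQ(\gamma)}w^+/2$ satisfies $\tilde u_0\ge0$ and
\[
\partial_t\tilde u_t+\tilde u_t\ge T_t\tilde u_t\ge-2\sup_\xi\tilde u_t^-(\xi).
\]
Gronwall's lemma gives $\tilde u_t\ge0$. Thus $\|\mu_t-\nu\|\ge\sup u_t\ge\frac12e^{t\QQ(\gamma)}\sup w^+$.
\end{proof}

\subsection{Proofs of strong convergence (Theorem \ref{Lp} and Corollary \ref{corLp})}

Here $\nu$ is a steady state, as shown in the proof of Theorem \ref{rate}. We use Young's inequality and the identity $\|D_cg\|_p=|c|^{-s}\|g\|_p$.

\begin{proof}[Proof of Theorem \ref{Lp}]
The condition on $\mu_0$ is necessary because $\mu_0\le e^t\mu_t$.

Conversely, let $f_0\in L^p$. By \eqref{neg}, $p_0=q=0$. Following the larger coefficient at each splitting, we see that $\max_j|\beta_j(t)|$ dominates a product of independent copies of $A$, whose number is Poisson with mean $t$. So \eqref{rep} shows that $f_t$ exists and
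\[
\|f_t\|_p\le\|f_0\|_p\,\E\big[(\max_j|\beta_j(t)|)^{-s}\big]\le\|f_0\|_p\exp\big(t(\E[A^{-s}]-1)\big).
\]
By Theorem \ref{main}, $f_t\to f$ in $L^1$.

We next prove that $\|f_t\|_p$ is bounded. Fix $\lambda\in(0,1-\kappa)$, and choose $\delta>0$ such that
\[
\omega:=\E\big[A^{-s};\,0<\min(|L|,|R|)<\delta\big]<1-\lambda-\kappa .
\]
We always have $\|D_Lf_t*D_Rf_t\|_p\le A^{-s}\|f_t\|_p$. When $\min(|L|,|R|)\ge\delta$, write the first factor as $\min(f_t,N)+(f_t-N)^+$, with $N>0$, to get
\[
\|D_Lf_t*D_Rf_t\|_p\le\delta^{-s}\big(N^s+\|(f_t-N)^+\|_1\|f_t\|_p\big).
\]
By $L^1$ convergence, we can choose $N$ and $T$ such that $\delta^{-s}\|(f_t-N)^+\|_1\le1-\lambda-\kappa-\omega$ for $t\ge T$. For these $t$,
\[
\|Q(f_t,f_t)\|_p\le(1-\lambda)\|f_t\|_p+\delta^{-s}N^s .
\]
By \eqref{duh} and \eqref{gron}, $F:=\sup_t\|f_t\|_p<\infty$. By Fatou's lemma, $\|f\|_p\le F$.

Finally let $d_t=f_t-f$. If $|L|\ge|R|>0$, write
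\[
D_Lf_t*D_Rf_t-D_Lf*D_Rf=D_Ld_t*D_Rf_t+D_Lf*D_Rd_t .
\]
The second term has $L^p$ norm at most $A^{-s}F\|d_t\|_1$. The first has norm at most $A^{-s}\|d_t\|_p$, and also at most $\delta^{-s}F\|d_t\|_1$ if $|R|\ge\delta$. The case $|R|>|L|>0$ is symmetric. If $LR=0$, the left-hand side has norm $A^{-s}\|d_t\|_p$. Altogether,
\[
\|Q(f_t,f_t)-Q(f,f)\|_p\le(\kappa+\omega)\|d_t\|_p+F\big(\delta^{-s}+\E[A^{-s}]\big)\|d_t\|_1 .
\]
Since $\kappa+\omega\le1-\lambda$, \eqref{gron} gives \eqref{Lprate}. As $\|d_t\|_1\to0$, this implies convergence in $L^p$.
\end{proof}

\begin{lemma}\label{negmom}
Let $s>0$, and let $Y$ have a stationary law with $\E|Y|^{-s}<\infty$. Then \eqref{neg} holds.
\end{lemma}

\begin{proof}
The variable $Y$ has the law of $Y'=LY_1+RY_2$, where $Y_1,Y_2$ are copies of $Y$, independent of each other and of $(L,R)$. From $|Y'|\le A(|Y_1|+|Y_2|)$ we get $\E[A^{-s}]<\infty$. Furthermore,
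\[
\E|Y|^{-s}=\kappa\,\E|Y|^{-s}+\E\big[|Y'|^{-s};LR\ne0\big],
\]
and the last term is positive. Hence $\kappa<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corLp}]
In both parts, necessity follows from $\mu_0\le e^t\mu_t$.

(i) Let $1<r<r'<p$. By H\"older's inequality, $\nu([-x,x])\le Cx^{1-1/r'}$, so $\int|x|^{-s}\nu(dx)<\infty$ for $s=1-1/r$. Lemma \ref{negmom} and Theorem \ref{Lp} give convergence in $L^r$. The case $r=1$ is Theorem \ref{main}.

(ii) Since $\nu$ has a density, $W>0$ a.s. Let $g$ be the density of $X_\alpha$. It is continuous, and positive everywhere because its support is not a half-line \cite[Chapter 2]{Zol}. We have $f(x)=\E[W^{-1/\alpha}g(xW^{-1/\alpha})]$. By Fatou's lemma,
\[
g(0)\,\E[W^{-1/\alpha}]\le\liminf_{x\to0}f(x)\le\|f\|_\infty<\infty .
\]
Apply Lemma \ref{negmom} to $W$, with the coefficients $(L^\alpha,R^\alpha)$ and the exponent $1/\alpha$. The conclusion is \eqref{neg} for $(L,R)$ with $s=1$, so Theorem \ref{Lp} applies with $p=\infty$.
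\end{proof}

\end{document}
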